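\documentclass[3p,12pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}\numberwithin{lemma}{section}\numberwithin{theorem}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Div}{div}

\begin{document}
\begin{frontmatter}

\title{The method of transverse equations and the number of algebraic limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a real polynomial dynamical system of degree $d\geq2$ in the plane whose irreducible invariant algebraic curves have at most $r$ branches at each point of $\CP^2$. It is proved that the system has at most $(dr)^c$ algebraic limit cycles, where $c$ is an absolute constant. Nothing is assumed about the degrees of the curves, the multiplicities of their singular points, or the singular points of the system. It is also shown that, unless there is a rational first integral, at most two of the curves have degree greater than $c_0d^3r^{15}$, and that such curves occur only in Liouvillian integrable systems.
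\end{abstract}

\begin{keyword}
algebraic limit cycles, Hilbert's sixteenth problem, invariant algebraic curves, Poincar\'e problem
\end{keyword}

\end{frontmatter}

\section{Introduction}

A limit cycle of a polynomial dynamical system in the plane is called algebraic if it lies on an invariant algebraic curve. The algebraic version of Hilbert's sixteenth problem asks for a bound on the number of such cycles in terms of the degree $d$ of the system. Harnack's theorem would give a bound if the degrees of the invariant curves were bounded. They are not: cubic systems already have algebraic limit cycles of every even degree \cite{Cubic}.

Explicit bounds are known when the curves are subject to conditions that do bound their degrees. J.~Llibre, R.~Ram\'irez, and N.~Sadovskaia treated generic and nonsingular curves \cite{LRS1,LRS2}. X.~Zhang treated nodal curves and curves without dicritical points \cite{Zhang}, relying on the estimates of D.~Cerveau and A.~Lins Neto \cite{CLN} and of M.~Carnicer \cite{Carnicer}. For arbitrary curves, L.~Barreira and C.~Valls bounded the number of curves that carry limit cycles, but not the number of cycles on one curve \cite{BV}. The preprint \cite{OpenAI} proves that the number of all limit cycles is bounded by a function of $d$, with no estimate for this function. As for the degrees, M.~V.~Demina's method of Puiseux series describes invariant curves through their branches and shows that a large family of Li\'enard systems has at most two of them \cite{Demina}. B.~Huang, K.~Liu, and L.~Zhang proved that the existence of a rational first integral is decidable \cite{HLZ}. As they point out, their result gives no bound for isolated invariant curves.

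In this article the only datum taken from the curves is the number of their branches through a point, that is, the number of non--conjugate Puiseux series. We prove that if this number never exceeds $r$, then there are at most $(dr)^c$ algebraic limit cycles (Theorem \ref{T:main}). Dicritical points and branches of arbitrary multiplicity are allowed. To our knowledge, this is the first polynomial bound under a hypothesis that leaves the degrees of the cycles unbounded: they are unbounded already for $d=5$ and $r=4$. We have not been able to remove the dependence on $r$.

The proof has two parts. First we show that the equation of a curve of large degree satisfies a linear differential equation in the direction transverse to the trajectories. The main tool is Bogomolov's inequality \cite{Bogomolov}, applied to the sheaf of differential operators that annihilate the equation of the curve. For operators of the first order a computation of this kind goes back to A.~du Plessis and C.~T.~C.~Wall \cite{dPW}. Secondly, we count the limit cycles on a curve of large degree by cutting it with a pencil of small degree. In one case the pencil comes from a theorem of G.~Cousin and J.~V.~Pereira \cite{CP}. In the other case we construct it by Hodge theory.

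The plan of the article is the following. Transverse equations are constructed in Section \ref{S:method} and applied to curves of large degree in Section \ref{S:large}. The bound for limit cycles is proved in Section \ref{S:cycles}. Section \ref{S:example} contains examples. A lemma on blow--ups is proved in the Appendix.

\section{The method of transverse equations}\label{S:method}

Let $d\geq2$. We study systems
\begin{equation}\label{DS}
x_t=P(x,y),\quad y_t=Q(x,y),\qquad \deg P,\ \deg Q\leq d,
\end{equation}
with relatively prime $P,Q\in\mathbb{C}[x,y]$ and $P\not\equiv0$. Removing a common factor does not destroy limit cycles. All constants implied by the symbol $O$ are absolute.

System \eqref{DS} defines a foliation $\F$ of degree $\delta\leq d$ on $\CP^2$. Curves and their branches are always taken in $\CP^2$. We use the standard formulas for foliations on surfaces \cite[Chapters 2, 3]{Brunella}. Let $X\to\CP^2$ be a composition of blow--ups. Denote by $H$ the pull--back of a line and by $\mathcal{E}_i$ the total transforms of the exceptional curves. The degree of a divisor on $X$ means its intersection number with $H$. The cotangent and normal bundles of $\F$ on $X$ are
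\begin{equation}\label{KN}
K=(\delta-1)H-\sum(l_i-1)\mathcal{E}_i,\qquad N=(\delta+2)H-\sum l_i\mathcal{E}_i,\qquad l_i\geq0.
\end{equation}
The sum of the Milnor numbers of $\F$ on $X$ equals
\begin{equation}\label{Milnor}
\delta^2+\delta+1-\sum(l_i^2-l_i-1)\geq0.
\end{equation}
By $v$ we denote a local vector field with isolated zeros that defines $\F$. For an irreducible exceptional curve $E$, let $B_E$ be the exceptional divisor such that $B_E\cdot E=-1$ and $B_E\cdot E'=0$ for all other exceptional curves $E'$.

A singular point is elementary if its linear part is not nilpotent. The following lemma is proved in the Appendix.

\begin{lemma}\label{L:model}
Blow up non--elementary singular points until none is left. The number of blow--ups, the sum $\sum l_i^2$, the sum \eqref{Milnor}, and all the numbers $-B_E^2$ are $O(d^2)$.
\end{lemma}

Let $C$ be an irreducible invariant algebraic curve. A \textit{transverse equation} of order $j$ is an equation
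\begin{equation}\label{TE}
\partial_y^j\psi+a_1\partial_y^{j-1}\psi+\ldots+a_{j-1}\partial_y\psi=0,\qquad a_i\in\mathbb{C}(x,y),
\end{equation}
that is satisfied, near a general point, by a $j$--dimensional space $V$ of first integrals. Let $\Gamma$ be an irreducible invariant curve, and let $t$ be a first integral near a general point of $\Gamma$ with a simple zero on $\Gamma$. We say that the equation is \textit{regular along $\Gamma$} (relative to $C$) if $V$ has a basis of meromorphic functions of $t$ with orders
\[
-1,0,\ldots,j-2\quad\text{if }\Gamma=C,\qquad\quad 0,1,\ldots,j-1\quad\text{if }\Gamma\neq C.
\]

\begin{theorem}\label{T:TE}
There is an absolute constant $c_0$ with the following property. Let $C$ be an irreducible invariant algebraic curve of system \eqref{DS} with at most $r$ branches at each point and of degree $n>c_0d^3r^{15}$. Then there is a transverse equation of order $j\geq2$ that is regular along every irreducible invariant curve of degree at least $n$, including $C$.
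\end{theorem}

\begin{proof}
We work on the surface $X$ of Lemma \ref{L:model}. Let $\tilde C$ be the strict transform of $C$, and let $D$ be the sum of $\tilde C$ and all invariant exceptional curves. Put
\[
R=r+2,\qquad k_1=4R,\qquad k_2=2^{13}R^5.
\]
The curve $D$ has at most $R$ branches at each point. Below $k$ stands for $k_1$ or $k_2$. Taking $c_0$ large, we may suppose that $n>k^3(d+2)$.

\textit{Step 1. The sheaf of annihilating operators.} If $f$ is a local equation of $D$, then $v(f)=\lambda f$ with $\lambda$ regular. The operators $\nabla_v=v-\lambda$ define a connection along $\F$ on the line bundle $L=\mathcal{O}(D)$, and the canonical section of $L$ is flat. Let $\mathcal{D}$ be the sheaf of differential operators on $L$. Let $\mathcal{M}_i\subset\mathcal{D}/\mathcal{D}\nabla_v$ be the image of the operators of order at most $i$, regarded as a left $\mathcal{O}_X$--module. The ideal $I$ of the singular scheme of $\F$ is locally a complete intersection. Passing to symbols gives
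\[
\mathcal{M}_i/\mathcal{M}_{i-1}=\mathrm{Sym}^i(T_X/T_\F)=I^i\otimes N^{i},
\]
and the colength of $I^i$ is $i(i+1)/2$ times the sum \eqref{Milnor}. Hence $\mathcal{M}_k$ is torsion free, $c_1(\mathcal{M}_k)=\frac12k(k+1)N$, and $\ch_2(\mathcal{M}_k)=O(k^3d^2)$.

Applying operators to the canonical section, we obtain an exact sequence
\[
0\to S\to\mathcal{M}_k\to\mathfrak{a}_k\otimes L\to0,
\]
where the ideal $\mathfrak{a}_k$ is generated by the partial derivatives of $f$ of order at most $k$. Let $\ell_k(z)$ be its colength at a point $z$. The sheaf $S$ has rank $k$. Left multiplication by $\nabla_v$ defines a connection along $\F$ that preserves $S$ and every $\mathcal{M}_i$. The number $\Delta_k=2\ch_2(S)-c_1(S)^2/k$ is given by
\begin{equation}\label{Delta}
\Delta_k=(k+1)N\cdot D-\Big(1+\frac1k\Big)D^2+2\sum_z\ell_k(z)+O(k^3d^2).
\end{equation}

\textit{Step 2. The theorem holds if $\Delta_k>k^3d^2$.} Consider the Harder--Narasimhan filtration of $S$ with respect to the nef class $H$. Bogomolov's inequality states that $2\ch_2\leq c_1^2/\mathrm{rank}$ for each of its semistable factors \cite{Bogomolov,GKP}. Let the factors $S_i$ have ranks $\rho_i$, and put $\xi_i=c_1(S_i)/\rho_i-c_1(S)/k$. With the Hodge index theorem we get
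\[
\Delta_k\leq\sum\rho_i\,\xi_i^2\leq\sum\rho_i(\xi_i\cdot H)^2.
\]
So two consecutive slopes differ by more than $d$. Let $S'\subset S$ be the term of the filtration that separates them. The connection induces an $\mathcal{O}_X$--linear map $S'\to(S/S')\otimes K$. This map vanishes because $K\cdot H<d$. Thus $S'$ is preserved by the connection.

The slope of $S'$ exceeds the slope of $S$, which exceeds $-n/k$. Therefore $\deg S'>-(1-1/k)n$. Filter $S'$ by order. A non--zero quotient of order $i$ is a subsheaf of $N^i$, with first Chern class $iN-\Gamma_i$ for an effective divisor $\Gamma_i$. Adding the degrees, we find
\begin{equation}\label{Gamma}
\sum\deg\Gamma_i<\Big(1-\frac1k\Big)n+k^2(d+2)<n.
\end{equation}
Let $j\geq1$ be the least order that occurs. The sheaf $S'\cap\mathcal{M}_j$ has rank one and is preserved by the connection. Near a regular point of $\F$ outside $\Gamma_j$, choose coordinates $(s,t)$ with $v=\partial_s$ and a flat frame of $L$. The canonical section becomes a function $f(t)$, and $S'\cap\mathcal{M}_j$ is generated by a monic operator of order $j$ in $\partial_t$ with holomorphic coefficients. The connection differentiates the coefficients with respect to $s$, which lowers the order. So the coefficients depend on $t$ only.

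The solutions of this operator have orders $0,\ldots,j-1$, and one of them is $f$. Let $V$ be the space of their quotients by $f$. Conjugate a rational generator of $S'\cap\mathcal{M}_j$ by the canonical section, and eliminate $\partial_x$ by means of $v$. The result is an equation \eqref{TE} for $V$. By \eqref{Gamma}, it is regular along all irreducible invariant curves of degree at least $n$. Since $V$ contains the constants and a function with a pole on $C$, we have $j\geq2$.

From now on suppose that $\Delta_k\leq k^3d^2$ for both values of $k$. We shall deduce that $n=O(d^3r^{15})$, which is impossible if $c_0$ is large.

\textit{Step 3. Reduction to local contributions.} At an elementary singular point the separatrices have normal crossings, unless the point is a linearizable resonant node \cite{IY}. Let $\Sigma$ be the set of points at which $D$ does not have normal crossings. Near $z\in\Sigma$ there are coordinates in which, up to units,
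\[
v=px\partial_x+qy\partial_y,\qquad f=x^{\varepsilon}y^{\varepsilon'}\prod_{i=1}^{s}(y^p-c_ix^q),\qquad c_i\neq0,
\]
where $p\leq q$ are coprime positive integers and $\varepsilon,\varepsilon'\in\{0,1\}$. Give $x$ and $y$ the weights $p$ and $q$. Then $f$ has weight $e=\sigma pq$, where $\sigma=s+\varepsilon/q+\varepsilon'/p$. The crossing is not normal, so $sp+\varepsilon'\geq2$. Consequently,
\begin{equation}\label{sigma}
1\leq s\leq\sigma\leq R,\qquad \sigma p\geq2.
\end{equation}
The Milnor number of $D$ at $z$ is $\mu_z=(e-p)(e-q)/(pq)\leq R^2pq$.

The difference $N\cdot D-D^2$ is the sum of the G\'omez-Mont--Seade--Verjovsky indices of $\F$ along $D$. The index equals $1-\mu_z$ at $z\in\Sigma$. At any other point it lies between zero and the Milnor number of $\F$. Thus
\begin{equation}\label{GSV}
N\cdot D=D^2-\sum_\Sigma\mu_z+O(d^2).
\end{equation}
We claim that
\begin{equation}\label{BS}
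(D-N)^2\leq\sum_\Sigma\frac{(e-p-q)^2}{pq}.
\end{equation}
Consider the sections of $m(D-N)$ that have weighted order at least $m(e-p-q)$ at each $z\in\Sigma$. We have $(D-N)\cdot H>0$. If \eqref{BS} fails, the Riemann--Roch theorem shows that the dimension of the space of these sections grows quadratically with $m$. Near $z$ such a section is a symmetric differential
\[
g\,\Big(\frac{xy}{f}\Big)^m\Big(p\frac{dy}{y}-q\frac{dx}{x}\Big)^m.
\]
Take a monomial valuation with positive values $\alpha$, $\beta$ on $x$, $y$, and put $\varkappa=\min(\alpha/p,\beta/q)$. The value of $g$ is at least $\varkappa m(e-p-q)$, and the value of $f/(xy)$ is at most $\varkappa(e-p-q)$. So the differential has logarithmic poles on a toric resolution of $D$. We obtain a big line subbundle of the sheaf of logarithmic $1$--forms of a normal crossing divisor. The Bogomolov--Sommese theorem says that no such subbundle exists \cite[Corollary 6.9]{EV}. This proves \eqref{BS}.

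Relations \eqref{GSV} and \eqref{BS} yield
\[
D^2\geq\sum_\Sigma\Big(\sigma^2pq-\frac pq-\frac qp\Big)-O(d^2).
\]
Substituting \eqref{GSV} into \eqref{Delta}, we also get
\begin{equation}\label{Delta2}
\Big(k-\frac1k\Big)D^2-(k+1)\sum_\Sigma\mu_z+2\sum_\Sigma\ell_k(z)\leq O(k^3d^2).
\end{equation}
It follows that $\sum_\Sigma\varphi_k(z)\leq O(k^3d^2)$, where
\[
\varphi_k=(k+1)\{\sigma(p+q)-1\}-\Big(k-\frac1k\Big)\Big(\frac pq+\frac qp\Big)-\Big(1+\frac1k\Big)\sigma^2pq+2\ell_k.
\]
Since $\sigma p\geq2$, we have
\begin{equation}\label{phi}
\varphi_k\geq\frac{k\sigma q}{2}-\Big(1+\frac1k\Big)\sigma^2pq+2\ell_k\geq-2R^2pq.
\end{equation}

\textit{Step 4. The exponents are bounded.} Suppose that $p<128R$. Then \eqref{sigma} and \eqref{phi} give
\[
\varphi_{k_2}\geq\sigma q\Big(\frac{k_2}{2}-256R^2\Big)\geq\frac{k_2q}{4}\geq16R^4pq.
\]
Now suppose that $p\geq128R$, and take $k=k_1$, so that $p\geq32k$. The function $f$ belongs to the monomial ideal $\mathfrak{b}=(x^q,y^p)^s$ of colength $s(s+1)pq/2$. Hence $\mathfrak{a}_k\subset(\mathfrak{b}:x^ky^k)$. At most $ks(p+q)$ monomials outside $\mathfrak{b}$ are not divisible by $x^ky^k$. Therefore
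\[
2\ell_k\geq s(s+1)pq-4ksq\geq\Big(s^2+\frac{7s}{8}\Big)pq.
\]
From $\sigma\leq s+2/p$ we get $(1+1/k)\sigma^2\leq s^2+s^2/k+16s/p\leq s^2+3s/8$. Thus $\varphi_{k_1}\geq pq/2$.

Let $A$ and $A'$ be the sums of $pq$ over the points of the first and of the second kind. We have shown that
\[
\tfrac12A'-2R^2A\leq O(R^3d^2),\qquad 16R^4A-2R^2A'\leq O(R^{15}d^2).
\]
These inequalities give $A+A'=O(R^{13}d^2)$. Hence $\sum\mu_z=O(r^{15}d^2)$, and \eqref{Delta2} with $k=k_1$ gives $D^2\leq O(r^{15}d^2)$.

\textit{Step 5. The degree is bounded.} The self--intersections of the exceptional curves add up to $O(d^2)$, so $\tilde C^2\leq O(r^{15}d^2)$. Let us estimate $\sum_E\tilde C\cdot E$.

An invariant curve $E$ meets $\tilde C$ with multiplicity at most $\mu_z$ at $z\in\Sigma$. All its other intersections with $\tilde C$ are transverse and occur at singular points of $\F$. A non--invariant curve $E$ meets at most $r$ branches of $\tilde C$, since it lies over a single point of $\CP^2$. A singular branch is centered in $\Sigma$ and meets $E$ with multiplicity at most $q$. A smooth branch meets $E$ with multiplicity at most $1+\mathrm{tang}(\F,E)$. Here $\mathrm{tang}(\F,E)=K\cdot E+E^2$ does not exceed the number $l_i$ of the blow--up that created $E$. Altogether, $\sum_E\tilde C\cdot E=O(r^{15}d^2)$.

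The total transform of $C$ is $\tilde C+Y$, where $Y=\sum(\tilde C\cdot E)B_E$. The intersection form is negative definite on exceptional divisors. By the triangle inequality and Lemma \ref{L:model}, $\sqrt{-Y^2}=O(r^{15}d^3)$. Since $n^2=\tilde C^2-Y^2$, we obtain $n=O(d^3r^{15})$.
\end{proof}

\section{Invariant algebraic curves of large degree}\label{S:large}

In this section system \eqref{DS} has no rational first integral. Then every algebraic first integral is constant. Put $\omega=P\,dy-Q\,dx$. An integrating factor is a function $h\not\equiv0$ such that $h\omega$ is closed. It is called Liouvillian if the form $dh/h$ is rational \cite{Singer}. The quotient of two integrating factors is a first integral. So an algebraic integrating factor, if it exists, is unique up to a constant, and some power $h^m$ is rational. In this case we choose the least $m\geq1$ and write $\eta=h\omega$.

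We call an irreducible invariant curve \textit{large} if it has at most $r$ branches at each point and its degree exceeds $c_0d^3r^{15}$.

\begin{theorem}\label{T:large}
There are at most two large curves. If there is one, then the system has a Liouvillian integrating factor. If, moreover, it has an algebraic integrating factor, then one of the following holds:

(I) there is only one large curve, and it is a double pole of $\eta$ with zero residue;

(II) there is $\lambda\neq0$ such that every branch of $\eta$ has a simple pole with residue $\pm\lambda$ on every large curve.
\end{theorem}

\begin{proof}
Let $C$ be large and let $V$ be given by Theorem \ref{T:TE}. Let $W$ be the Wronskian of a basis of $V$ with respect to $y$. For a local first integral $t$, the function $W$ is the product of $t_y^{j(j-1)/2}$ and a function of $t$. Thus $W^{2/(j(j-1))}=z_y$ for a first integral $z$, and $h=z_y/P$ is an integrating factor. The logarithmic derivative of $h$ along $\partial_y$ is rational by \eqref{TE}. Its logarithmic derivative along the vector field is $-P_x-Q_y$. So $h$ is Liouvillian.

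Suppose that there is no algebraic integrating factor. Then $h$ is unique up to a constant. Indeed, for another Liouvillian factor $\tilde h$, the closed rational form $d\log(\tilde h/h)$ would be a multiple of $\omega$. Rewrite \eqref{TE} as $\psi^{(j)}+\sum b_i(z)\psi^{(j-i)}=0$ in the variable $z$. Since $z_{yy}/z_y$ is rational, so are the functions $b_iz_y^i$. If $b_i\neq0$, then $b_i^{1/i}h$ is an algebraic integrating factor. Hence all the $b_i$ vanish, $V$ consists of the polynomials in $z$ of degree less than $j$, and $z$ has a pole on $C$. If $C'$ were another large curve with $\deg C'\geq\deg C$, then $z$ would be holomorphic along $C'$ by regularity. The same argument applied to $C'$ shows that $z$ has a pole on $C'$. So there is only one large curve.

Now suppose that $\eta$ exists, and put $z=\int\eta$. The coefficients $b_i$ are algebraic first integrals, hence constants. So $V$ has a basis of functions $z^le^{\nu z}$. All of them are meromorphic at a general point of $C$, and one of them has a pole. Therefore $z$ is unbounded there, and the order of $\eta$ along $C$ is at most $-1$.

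If the order is less than $-1$, then $e^{\nu z}$ is meromorphic only for $\nu=0$. Since $V$ has at most simple poles, $V=\langle1,z\rangle$ and $z$ has a simple pole. If the order is $-1$ and the residue is $\lambda$, then
\begin{equation}\label{Vlog}
V=\langle e^{lz/\lambda}:\ l=-1,0,\ldots,j-2\rangle.
\end{equation}
The space $V$ is preserved by analytic continuation, which multiplies $\eta$ by an arbitrary $m$-th root of unity. So $m\leq2$ in this case.

Let $C'$ be another large curve with $\deg C'\geq\deg C$. It is also a pole of $\eta$, while the functions of $V$ are holomorphic along $C'$ with orders $0,\ldots,j-1$. This is possible only if $V$ has the form \eqref{Vlog} with $j=2$ and $C'$ is a simple pole with residue $-\lambda$. Then $m=1$. Three non--zero numbers cannot be pairwise opposite, so there is no third large curve.
\end{proof}

\section{Algebraic limit cycles}\label{S:cycles}

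From now on $P$ and $Q$ are real.

\begin{theorem}\label{T:main}
There is an absolute constant $c$ with the following property. If every irreducible invariant algebraic curve of a real system \eqref{DS} has at most $r$ branches at each point of $\CP^2$, then the system has at most $(dr)^c$ algebraic limit cycles.
\end{theorem}

Let us call a quantity \textit{bounded} if its absolute value does not exceed $(dr)^c$ for some absolute constant $c$. The return map of a limit cycle is increasing and differs from the identity, so it has infinite order. In particular, it preserves no non--constant meromorphic germ.

We may therefore suppose that there is no rational first integral. By the Darboux--Jouanolou theorem \cite{Jouanolou}, there are $O(d^2)$ irreducible invariant curves. By Harnack's theorem, a curve of degree $n$ carries at most $n^2$ limit cycles. It remains to bound the number of limit cycles on a large curve. In view of Theorem \ref{T:large}, this is done by the next two lemmas.

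\begin{lemma}\label{L:linear}
Suppose that the system has a Liouvillian integrating factor but no algebraic one. Then each irreducible invariant curve $C$ carries $O(d^3)$ limit cycles.
\end{lemma}

\begin{proof}
By \cite[Theorem A]{CP}, such a foliation is a rational pull--back of a linear first--order equation on a curve. Thus there are a blow--up $X\to\CP^2$, a morphism $u:X\to\CP^1$ with connected fibres, and a rational function $w$ such that $\F$ is defined by
\[
\omega_0=dw-\alpha-\beta w,
\]
where $\alpha$ and $\beta$ are rational $1$--forms in $u$. Put $g=\exp(-\int\beta)$ and $z=gw-\int g\alpha$. Then $dz=g\omega_0$, and $z$ has affine monodromy. The function $g$ is not algebraic. The equation $\omega_0=0$ has no algebraic solution $w(u)$. Otherwise the mean $w_0$ of its conjugates would be a rational solution, and $\omega_0/(w-w_0)$ would be closed.

Locally $dz$ is the product of an integrating factor $h$ and a holomorphic form with isolated zeros. Since $v(h)/h$ is holomorphic, all the poles of the closed form $dh/h$ are invariant curves. So $z$ is holomorphic at a general point of any non--invariant curve.

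Let $\Phi$ be a general fibre of $u$ and let $M=\Phi\cdot H$. We assign a weight $c_b$ to each $b\in\CP^1$. If $\beta$ has a pole of order $s\geq2$ at $b$, then $c_b=s$. Otherwise $c_b=1-1/m_b$, where $m_b\in\mathbb{N}\cup\{\infty\}$ is the order of the monodromy of $z$ around $b$. We claim that the section $du(v)$ of $K+2\Phi$ vanishes to order at least $c_b\nu$ along any component $\Gamma$ of multiplicity $\nu$ of the fibre over $b$.

If $s\geq2$, then $\Gamma$ is a pole of $dh/h$ and hence is invariant. The form $dh/h+\beta$ is the logarithmic differential of a meromorphic function, so $\beta(v)$ has no pole along $\Gamma$. This gives the order $s\nu$. If $s\leq1$ and $\Gamma$ is invariant, then the order is at least $\nu$. If $\Gamma$ is not invariant, then the order is $\nu-1$, and $m_b$ divides $\nu$. The claim follows. Intersecting with $H$, we obtain
\[
\Big(\sum c_b-2\Big)M\leq\delta-1.
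\]

Suppose that $\sum c_b\leq2$. If some $c_b$ equals $2$, then all the other weights vanish. In a suitable coordinate $g$ is $e^{u}$ times a rational function and $g\alpha$ has no residues. This gives a rational solution $w(u)$. If there is no such $b$, then $\beta$ has only simple poles, and the monodromy group is a quotient of a finite or Euclidean orbifold group. It is virtually abelian, so it has either a finite linear part or a fixed point. Accordingly, $g$ is algebraic or there is a rational solution. All these possibilities have been excluded. Hence $\sum c_b\geq2+1/42$ and $M\leq42d$. Moreover, only $O(d)$ weights are non--zero.

If $C$ lies in a fibre, then Harnack's theorem applies. Suppose that it does not. An invariant curve that does not lie in a fibre is a pole of $w$, because there are no algebraic solutions. Any zero curve of $\omega_0$ that does not lie in a fibre is a pole of $dh/h$, and so it is invariant. Consequently, outside the fibres the divisor of $\omega_0$ consists of the poles of $w$, each of order at least two. By \eqref{KN},
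\[
2\,\tilde C\cdot\Phi\leq N\cdot\Phi\leq(d+2)M=O(d^2).
\]

The Liouvillian integrating factor is unique up to a constant, as we saw in the proof of Theorem \ref{T:large}. So $\beta$ and its complex conjugate differ by the logarithmic differential of a rational function. If the conjugate pencil were different from the pencil $u$, then restriction to its general member would show that $g$ is algebraic. Hence complex conjugation permutes the fibres, and $u$ maps all the limit cycles on $C$ into one circle.

Let $S_0$ consist of one point of this circle and of the points with $c_b>0$. If the image of a limit cycle missed $S_0$, it would lie in an arc. Over a neighborhood of this arc $z$ is single--valued and meromorphic, so the return map would preserve a meromorphic germ. Thus every limit cycle on $C$ meets $u^{-1}(S_0)$, and there are at most $|S_0|\,\tilde C\cdot\Phi=O(d^3)$ of them.
\end{proof}

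\begin{lemma}\label{L:closed}
Under the hypothesis of Theorem \ref{T:main}, suppose that the system has an algebraic integrating factor. Then the number of limit cycles on a large curve $C$ is bounded.
\end{lemma}

\begin{proof}
We may suppose that $C$ carries a limit cycle. In case (I) of Theorem \ref{T:large} we put $\lambda=0$.

The invariant curves that are not large have bounded total degree. Let $X\to\CP^2$ be the minimal embedded resolution of their union, and let $G$ be the reduced total transform. Limit cycles on $C$ do not meet $G$. The number of blow--ups and the coefficients of the $B_E$ are bounded. By \eqref{Milnor}, so are the numbers $l_i$. Hence all intersection numbers among $N$, $H$, and the components of $G$ are bounded. The direct image of $\mathcal{O}(-\sum B_E)$ is an ideal of bounded colength $t$, and it generates $\mathcal{O}(-\sum B_E)$ \cite{Lipman}. This ideal is generated by forms of degree $t$. So $A=(t+1)H-\sum B_E$ is ample and has no base points, and $A\cdot H$ is bounded.

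Write the $\mathbb{Q}$--divisor of $\eta$, regarded as a multivalued section of $N^*$, in the form
\begin{equation}\label{diveta}
\Div\eta=\sum o_iW_i-\Pi\equiv-N,
\end{equation}
where $o_i>-1$, $o_i\neq0$, and the coefficients of $\Pi$ are at least $1$. All these curves are invariant. By Theorem \ref{T:large}, the large curves belong to $\Pi$. So the curve $Z=\sum W_i$ is contained in $G$.

\textit{Step 1. Logarithmic forms tangent to $Z$.} Let $U\to X\setminus G$ be the unramified cyclic cover of degree $m$ on which $\eta$ is single--valued. Compactify it equivariantly by a normal crossing divisor. Let $\mathcal{H}\subset H^1(U,\mathbb{Q})$ be the space of classes that vanish on a punctured tubular neighborhood of a Zariski open part of each curve dominating a component of $Z$.

Take a $\mathbb{Q}$--linear map $\mathbb{C}\to\mathbb{Q}$ that vanishes at $2\pi i\lambda$, and apply it to the periods of $\eta$. The only poles of $\eta$ in $U$ have residues $\pm\lambda$, so we obtain a class in $H^1(U,\mathbb{Q})$. This class belongs to $\mathcal{H}$. Indeed, $\eta$ is holomorphic at a general point of each curve over $W_i$, and it restricts to zero on this curve.

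Let $\gamma\subset C$ be a limit cycle. Let $\tilde\gamma\subset U$ be a lift of $\gamma$ traversed $m$ times, pushed off the poles. The period of $\eta$ along $\tilde\gamma$ does not belong to $2\pi i\lambda\mathbb{Q}$. Otherwise an iterate of the return map would preserve the meromorphic germ $\int\eta$ in case (I), or $\exp(\lambda^{-1}\int\eta)$ in case (II). Thus
\begin{equation}\label{period}
\text{for every limit cycle $\gamma\subset C$ some class in $\mathcal{H}$ does not vanish on $\tilde\gamma$.}
\end{equation}

Every class in $H^1(U,\mathbb{C})$ is uniquely represented as $\theta+\overline{\theta'}$, where $\theta$ is a logarithmic and $\theta'$ a holomorphic $1$--form on the compactification. These forms are closed, and the same statement holds on open curves \cite{Deligne}. Let $\Theta$ be the space of logarithmic forms that have no pole along the curves dominating the $W_i$ and restrict to zero on them. For a class in $\mathcal{H}\otimes\mathbb{C}$, uniqueness on these curves shows that $\theta,\theta'\in\Theta$.

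The space $\mathcal{H}$ is a non--zero rational representation of the deck group. Let $\chi$ be a character that occurs in $\mathcal{H}\otimes\mathbb{C}$. Then so does $\chi^\sigma$ for each $\sigma\in(\mathbb{Z}/m)^*$. Hence for each $\sigma$ there is a non--zero form $\theta_\sigma\in\Theta$ with character $\chi^{\sigma}$ or $\chi^{-\sigma}$.

Regard an eigenform $\theta\in\Theta$ as a multivalued form on $X$. In local coordinates with $G\subset\{xy=0\}$ it is $x^\alpha y^\beta$ times a logarithmic form, where $0\leq\alpha,\beta<1$ \cite[Section 3]{EV}. Being closed, it equals
\[
c_1\frac{dx}{x}+c_2\frac{dy}{y}+d(x^\alpha y^\beta\psi),
\]
with $\psi$ holomorphic and $c_1=c_2=0$ unless $\alpha=\beta=0$. At a point of $Z$ the definition of $\Theta$ forces $c_1=c_2=0$, and there is a unique local primitive $\phi$ that vanishes on $Z$. By uniqueness, $\phi^m$ is a single--valued holomorphic function in a neighborhood of $Z$.

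Let $W$ be a connected component of $Z$. Near $W$ the divisor of the primitive of $\theta_\sigma$ is
\[
\sum_{W_i\subset W} a_i^\sigma W_i+T_\sigma,\qquad a_i^\sigma>0,
\]
where $T_\sigma$ is a germ of an effective $\mathbb{Q}$--divisor with no component in $W$. The whole divisor has zero intersection with each $W_j\subset W$.

\textit{Step 2. If $T_\sigma\neq0$ for all $W$ and $\sigma$, then $\deg C$ is bounded.} Restrict $\theta_\sigma$ to a general curve of $|A|$. The orders of the restriction add up to $2g-2$, where the genus $g$ is bounded. They are at least $-1$ on $G$ and non--negative elsewhere. So the numbers $a_i^\sigma$ are bounded.

Let $\|\alpha\|$ be the distance from $\alpha$ to $\mathbb{Z}$. If $\alpha\in\frac1m\mathbb{Z}\setminus\mathbb{Z}$, then the mean of $\cos2\pi\sigma\alpha$ over $\sigma$ is a normalized Ramanujan sum, and it does not exceed $1/2$. Since $1-\cos2\pi\alpha\leq2\pi\|\alpha\|$, the mean of $\|\sigma\alpha\|$ is at least $1/(4\pi)$.

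Fix $W$. Let $a_i$ and $\tau_j$ be the means of $a_i^\sigma$ and $T_\sigma\cdot W_j$ over $\sigma$. If $\chi$ has trivial monodromy around $W_i$, then $a_i^\sigma\geq1$. If the monodromy is $e^{2\pi i\alpha}\neq1$, then $a_i^\sigma\geq\|\sigma\alpha\|$. Similarly, a branch curve of $\chi$ that crosses $W$ occurs in every $T_\sigma$ with coefficient at least $\|\sigma\alpha\|$. If there is no such curve, then every $T_\sigma$ is integral. In all cases
\begin{equation}\label{lower}
a_i\geq\frac1{4\pi},\qquad \sum_j\tau_j\geq\frac1{4\pi}.
\end{equation}

Put $n_i=o_i+1>0$ and $y_i=n_i/a_i$. By \eqref{diveta}, $-(\sum n_iW_i)\cdot W_j\leq(N-W)\cdot W_j$. Multiply by $a_j$ and use $(\sum a_iW_i)\cdot W_j=-\tau_j$. This gives
\[
a_j\tau_jy_j+\sum_{i\neq j}a_ia_j(W_i\cdot W_j)(y_j-y_i)\leq b,
\]
where $b>0$ is bounded. Summing over all $j$ and using \eqref{lower}, we see that $\min y_j$ is bounded. Next sum over those $j$ for which $y_j$ is at least a given value. Since $W$ is connected, the gap between any two consecutive values of the $y_j$ is bounded. So all the $y_j$, and with them all the $o_j$, are bounded. By \eqref{diveta}, $\deg C\leq\deg\Pi$ is bounded, and Harnack's theorem applies.

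\textit{Step 3. A pencil of bounded degree.} It remains to consider the case where $T_\sigma=0$ for some $W$ and $\sigma$. Then $\phi^m$ vanishes only on $W$, and its nearby level curves are compact and pairwise disjoint. They are tangent to $\theta_\sigma$. By the Darboux--Jouanolou theorem, there is a morphism $u:X\to\CP^1$ with connected fibres tangent to $\theta_\sigma$. The curve $W$ supports a divisor of square zero, so it is the support of a whole fibre $u^{-1}(b_0)$. Let $\Phi$ be a general fibre and let $M=\Phi\cdot H$.

For any eigenform in $\Theta$ the function $\phi^m$ is constant on the fibres close to $W$. So the form equals $g(u)\,du$ with $g^m$ rational. If it is non--zero, then its orders on $\CP^1$ are at least $-1$ and add up to $-2$. The order at $b_0$ is greater than $-1$. Write the negative orders at the other points $b$ as $c_b-1$, where $0\leq c_b<1$. Then $\sum(1-c_b)>1$. Let $m_b$ be the denominator of $c_b$, with $m_b=\infty$ if $c_b=0$. We get $\sum(1-1/m_b)>1$, and so this sum is at least $7/6$.

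The form is holomorphic and unramified outside $G$. Hence a component of $u^{-1}(b)$ that is not contained in $G$ has multiplicity divisible by $m_b$, and there is no such component if $m_b=\infty$. The fibre over $b_0$ is contained in $G$. The Riemann--Hurwitz formula for the restriction of $u$ to a general line gives
\[
2M-2\geq M+\sum_b\Big(1-\frac1{m_b}\Big)M-\deg G.
\]
Thus $M\leq6\deg G$ is bounded. If $C$ lies in a fibre, we are done. All the components of $Z$ are tangent to $\theta_\sigma$, so they lie in fibres. By \eqref{diveta},
\[
\tilde C\cdot\Phi\leq\Pi\cdot\Phi=N\cdot\Phi\leq(d+2)M.
\]

\textit{Step 4. Counting the cycles.} The curve $Z$ is invariant under complex conjugation, because $\eta$ is unique up to a constant. So the conjugate of $W$ lies in a fibre, and the conjugate of $\Phi$ has zero intersection with $\Phi$. It follows that conjugation permutes the fibres, and $u$ maps all the limit cycles on $C$ into one circle.

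Let $S_0$ consist of one point of this circle and of the values whose fibres contain a component of $G$ or have no reduced component. By the Riemann--Hurwitz formula there are at most three fibres of the last kind, so $|S_0|$ is bounded. Outside $S_0$ all the forms $g(u)\,du$ are holomorphic and unramified. If $u(\gamma)$ missed $S_0$, it would lie in an arc free of these points, and every form of $\Theta$ would have zero period along $\tilde\gamma$. This contradicts \eqref{period}. So $C$ carries at most $|S_0|\,\tilde C\cdot\Phi$ limit cycles.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\medskip
\textit{Remark.} If the system has no algebraic integrating factor, then the hypothesis is needed only for the curves that carry limit cycles, and the proof gives the bound $O(d^8r^{30})$.

\section{Examples}\label{S:example}

Let us show that Theorem \ref{T:main} cannot be derived from a bound on the degrees. Algebraic limit cycles of unbounded degree are known \cite{Cubic}. We need examples in which the number of branches stays bounded as well. Put $\rho=x^2+y^2$ and $q=3x^2+y^2$.

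\begin{theorem}
For every $n\in\mathbb{N}$ the quintic system
\[
x_t=x(q-2nxy-\rho^2)-yq,\qquad y_t=y(q-2nxy-\rho^2)+xq
\]
has a hyperbolic algebraic limit cycle of degree $2n+2$. All its irreducible invariant algebraic curves have at most four branches at each point.
\end{theorem}

\begin{proof}
Let $\vartheta$ be the polar angle and let $h=2+\cos2\vartheta$, so that $\vartheta_t=q=\rho h$. The function $w=h^n/\rho$ satisfies
\[
w_\vartheta+2w=2h^{n-1}.
\]
This equation has a unique periodic solution $T(\vartheta)$. It is a positive trigonometric polynomial of degree $n-1$ in $2\vartheta$, and it gives a limit cycle with multiplier $e^{-4\pi}$. Write $T=\hat T(x,y)/\rho^{n-1}$, where $\hat T$ is a form of degree $2n-2$. The cycle lies on the curve
\[
q^n-\rho^2\hat T=0.
\]
If $T$ vanished at a complex zero of $h$, the equation would make it vanish there to order $n$. The same would hold at the conjugate zero, which the degree of $T$ does not allow. So $q$ and $\rho\hat T$ are relatively prime. A general line through the origin meets the curve at two further points, and for a real line both points lie on the cycle. Hence the curve is irreducible, and its normalization is a double cover of the pencil of these lines. The branches at the origin lie over the two zeros of $q$, so there are at most four of them. At any other point there are at most two.

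The remaining solutions $w=T+\mathrm{const}\cdot e^{-2\vartheta}$ are not algebraic functions of $\tan\vartheta$. So all the other irreducible invariant curves are lines.
\end{proof}

\section{Conclusion}

We have bounded the number of algebraic limit cycles by a polynomial in the degree of the system and in the number of branches of its invariant curves through a point. Consequently, the number of algebraic limit cycles can grow faster than every polynomial in $d$ only if the number of branches of a single irreducible invariant curve at a single point does so. We do not know whether this can happen, so the algebraic version of Hilbert's sixteenth problem with a polynomial bound in $d$ alone is not settled here. No attempt has been made to optimize the exponents.

\section{Appendix}

Let us prove Lemma \ref{L:model}. A singular point with Milnor number $\mu$ is reduced to elementary points by at most $2\mu+1$ blow--ups \cite[Section 8]{IY}. Together with \eqref{Milnor}, this gives all the assertions except the last one.

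Put $k_i=l_i-1\geq0$. Fix an exceptional curve, and perform only the chain of blow--ups that leads to it. Call the resulting curves $E_1,\ldots,E_n$, the given curve being $E_n$. Write
\[
B=B_{E_n}=\sum m_i\mathcal{E}_i=\sum b_iE_i,\qquad w=-B^2=\sum m_i^2=b_n.
\]
The number $w$ does not decrease when the chain is prolonged. The blow--up of a point with a non--zero nilpotent linear part contains another non--elementary point. So we may suppose that the last center has zero linear part. Then $k_n\geq1$, and $k_n\geq2$ if $E_n$ is not invariant. We shall prove that
\begin{equation}\label{KB}
\sum k_im_i=K\cdot B\geq w/6.
\end{equation}
The Cauchy--Schwarz inequality then gives $w\leq36\sum k_i^2=O(d^2)$.

The dual graph of the $E_i$ is a tree. We take $E_n$ as its root; the root has at most two neighbors. Let $s_i$ be the number of neighbors of $E_i$. If $E_i$ is invariant, then $K\cdot E_i=z_i-2$, where $z_i$ is the number of zeros of $v|_{E_i}$ counted with multiplicities. Let $e_i\geq0$ be the excess of $z_i$ over the number of invariant neighbors. If $E_i$ is not invariant, then $K\cdot E_i=t_i-E_i^2$, where $t_i\geq0$ is the number of tangencies. Moreover, $-b_iE_i^2$ is at least the sum of the $b_j$ over the neighbors. Therefore
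\begin{equation}\label{tree}
K\cdot B\geq\sum_{E_i\ \text{invariant}}b_i(s_i-2+e_i)+\sum_{E_i\ \text{not invariant}}b_it_i.
\end{equation}
By our assumption on $k_n$, the root contributes at least $w$. A negative term can come only from an invariant leaf $E_a$ different from the root, and it is at least $-b_a$.

Follow the path from $E_a$ to the first vertex that is the root or has at least three neighbors. Call this vertex the end of the path. We have $E_i^2\leq-2$ and $B\cdot E_i=0$ for $i<n$. So the coefficients $b_i$ along the path, including its end, are strictly increasing integer multiples of $b_a$.

Suppose that the path or its end contains a non--invariant curve. Consider the chain of invariant curves that precedes the first such curve. Some $e_i$ on this chain is positive. Otherwise the only singular points on the chain would be non--degenerate corners, and the Camacho--Sad formula \cite{CS} would make its intersection matrix singular. The term $b_ie_i$ compensates for $-b_a$.

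Suppose that the path is invariant and its end $E_i$ is not the root. At most $s_i-1$ paths end at $E_i$, and each of them has $b_a\leq b_i/2$. Since $(s_i-1)/2\leq s_i-2$, the term $b_i(s_i-2)$ compensates for all of them.

At most two paths end at the root, and each of them has $b_a\leq w/2$. If there are two, then the coefficients of the two neighbors of the root add up to $w-1$. So one of the two leaves has $b_a\leq w/3$. Thus the right--hand side of \eqref{tree} is at least $w-w/2-w/3$. This proves \eqref{KB} and the lemma.

\end{document}
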